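\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\opn}[1]{\|#1\|_{\mathrm{op}}}

\title{A Short Proof of the Detection Threshold \\ for Anisotropic Random Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brennan, Bresler, and Huang proved that a dense random geometric graph on $n$ Gaussian points with covariance spectrum $\alpha$ cannot be distinguished from an Erd\H{o}s--R\'enyi graph when $n^3\ll(\norm{\alpha}_2/\norm{\alpha}_3)^6$.
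We give a short, self-contained proof.
Fourier inversion expresses the likelihood ratio of the underlying Wishart matrix as a Gaussian average of an explicit holomorphic function, and one application of the Poincar\'e inequality shows that this function is close to $1$.
The argument keeps the diagonal of the Wishart matrix, so it also proves a conjecture made by those authors.
\end{abstract}

\section{Introduction}

In a random geometric graph, edges record which pairs of hidden points are well aligned.
When the points have many coordinates, the edges become nearly independent, and eventually no test can tell that the points exist.
If the coordinates have unequal variances, the place of this transition is determined by the whole covariance spectrum.
The following model is due to Eldan and Mikulincer \cite{EM20}.

\begin{definition}[Anisotropic random geometric graph]
Let $p\in(0,1)$ and let $\alpha\in\R_{\ge0}^d$ be nonzero.
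Draw independent points $X_1,\ldots,X_n\sim\cN(0,\operatorname{diag}(\alpha))$, and join distinct $i,j$ when $X_i^\top X_j\ge t_{p,\alpha}$, where the threshold $t_{p,\alpha}$ gives this event probability $p$.
We write $G(n,p,\alpha)$ for the law of the resulting graph.
\end{definition}

The task is to test $G(n,p,\alpha)$ against the Erd\H{o}s--R\'enyi law $G(n,p)$, with $p$ fixed and $d,\alpha$ depending on $n$.
For isotropic points, Bubeck, Ding, Eldan, and R\'acz \cite{BDER16} located the transition at $d\asymp n^3$.
For general $\alpha$, \cite{EM20} showed that counting signed triangles succeeds when $n^3\gg(\norm{\alpha}_2/\norm{\alpha}_3)^6$, and that every test fails when $n^3\ll(\norm{\alpha}_2/\norm{\alpha}_4)^4$.
Brennan, Bresler, and Huang \cite{BBH22} then proved that the first condition is the sharp one.
Our purpose is to give a simpler proof of their theorem.\footnote{In the 2022 arXiv text of \cite[Theorem 3]{BBH22} the limit is misprinted as $1$. The abstract and the proof there give the limit $0$.}

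\begin{theorem}[Main result; first proved in \cite{BBH22}]
\label{thm:rgg}
Fix $p\in(0,1)$. If $n^3\ll(\norm{\alpha}_2/\norm{\alpha}_3)^6$, then $\TV(G(n,p),G(n,p,\alpha))\to0$.
\end{theorem}

\subsection{Central Limit Theorem for Wishart Matrices with Diagonal}

The graph is a function of the Gram matrix of the points, and we prove that this matrix is close to Gaussian.

\begin{definition}
For independent $g_1,\ldots,g_d\sim\cN(0,I_n)$, let $W^*(n,\alpha)$ be the law of
\[
W=\frac{1}{\norm{\alpha}_2}\sum_{k=1}^d\alpha_k\,(g_kg_k^\top-I_n).
\]
Let $M^*(n)$ be the GOE law: the matrix is symmetric, and its entries on and above the diagonal are independent centered Gaussians, of variance $2$ on the diagonal and $1$ off it.
\end{definition}

Taking $X_i=(\sqrt{\alpha_k}\,g_{k,i})_{k\le d}$ shows that $W$ is the centered and rescaled Gram matrix of $X_1,\ldots,X_n$.

\begin{theorem}
\label{thm:wishart}
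For all $n$ and $\alpha$,
\begin{equation}
\label{eq:main}
\TV(W^*(n,\alpha),M^*(n))\le C\,n^{3/2}\,\frac{\norm{\alpha}_3^3}{\norm{\alpha}_2^3}+3e^{-n}.
\end{equation}
Moreover, the left side tends to $0$ whenever $n^3\ll(\norm{\alpha}_2/\norm{\alpha}_3)^6$.
\end{theorem}

Deleting both diagonals recovers \cite[Theorem 5]{BBH22}.
Convergence with the diagonal present was conjectured in \cite[Remark 2.5]{BBH22}.

\subsection{Techniques}

The proof in \cite{BBH22}, which is the only earlier one we know, splits $\alpha$ into small and large coordinates.
The small ones are handled by the entropic central limit theorem of \cite{EM20}.
The large ones are inserted one at a time.
Each insertion is controlled by a truncated second moment calculation for a spiked Gaussian matrix, in which low moments are computed and cancelled and high moments are bounded by hypercontractivity.

We treat all coordinates together and use none of these steps.
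Let $F$ be the ratio of the Laplace transforms of $W^*(n,\alpha)$ and $M^*(n)$, which is an explicit product of determinants.
Fourier inversion shows that the likelihood ratio at a typical matrix $x$ equals
\[
\E\,F(x+i\Theta),\qquad\Theta\sim M^*(n).
\]
So it suffices to show that $F(Z)\approx1$ in $L^1$, where the real and imaginary parts of $Z$ are independent GOE matrices.

Two observations give this on a ball of operator norm radius $O(\sqrt n)$.
First, the ball and the law of $Z$ are invariant under $Z\mapsto e^{it}Z$, and $F$ is holomorphic.
Hence the mean of $F$ on the ball is \emph{exactly} $F(0)=1$, and no cancellation has to be checked by hand.
Second, the gradient of $\log F$ on the ball is $O(n^{3/2}\norm{\alpha}_3^3/\norm{\alpha}_2^3)$, so the Poincar\'e inequality shows that $F$ has small variance there.
Outside the ball, crude estimates suffice.

\subsection{Related Work}

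The isotropic Wishart-to-GOE transition was found in \cite{JL15,BDER16} and refined in \cite{RR19,CW19,Mey26}.
These works start from explicit Wishart densities, which are not available in such a simple form for general $\alpha$.
Among them, Ch\'etelat and Wells \cite{CW19} also use Fourier analysis, applied to the square root of the density.
The entropy method used in \cite{EM20} comes from Bubeck and Ganguly \cite{BG18}.
Recent work on spherical random geometric graphs treats sparse graphs \cite{DMSWX26,HMS26}, other connection kernels \cite{MWX26,HL26}, and the critical window \cite{MW26}.

The individual tools below are classical.
Fourier inversion after an exponential tilt underlies the saddle point method of Daniels \cite{Dan54}; see Katsevich \cite{Kat25} for that method in growing dimension.
We tilt by the saddle point of the Gaussian law, which turns the inversion formula into that of the Segal--Bargmann transform \cite{Bar61}.
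Applying a Poincar\'e inequality to the exponential of a Lipschitz function is a standard device, see for instance \cite{AS94}.
The passage from matrices to graphs by thresholding is from \cite{BDER16} and is also used in \cite{EM20,BBH22}.

\subsection{Notation and Preliminaries}

We write $a\ll b$ for $a/b\to0$, and $C$ for an absolute constant.
Total variation distance and relative entropy are denoted by $\TV$ and $\KL$, and $\E[Y;A]$ stands for $\E[Y\mathbf 1_A]$.

For complex $n\times n$ matrices, put $\la A,B\ra=\frac12\tr(AB)$ and $|A|^2=\frac12\sum_{j,l}|A_{jl}|^2$.
The form $\la\cdot,\cdot\ra$ is bilinear, and
\[
|\la A,B\ra|\le|A||B|,\qquad |AB|,|BA|\le\opn{A}|B|,\qquad |A|^2\le\tfrac n2\opn{A}^2.
\]
The space $\cS$ of real symmetric matrices is Euclidean under $\la\cdot,\cdot\ra$, of dimension $N=n(n+1)/2\in[n,n^2]$.
We identify $\cS$ with $\R^N$ by an orthonormal basis, and $\cS+i\cS$ with $\C^N$.
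Then $M^*(n)$ is the standard Gaussian law, with density $\varphi(x)=(2\pi)^{-N/2}e^{-|x|^2/2}$.
For $x,\theta\in\cS$ we have $|x+i\theta|^2=|x|^2+|\theta|^2$ and $\opn{x}\le\opn{x+i\theta}$.

Besides Fourier inversion and Pinsker's inequality, we quote three standard facts.
\begin{itemize}
\item \emph{Poincar\'e inequality on a convex set.}
Let $\xi\sim\cN(0,I_m)$, let $D\subset\R^m$ be compact and convex with nonempty interior, and let $u$ be real and $C^1$ near $D$.
Then $\operatorname{Var}(u(\xi)\mid\xi\in D)\le\E[|\nabla u(\xi)|^2\mid\xi\in D]$.
This is the Brascamp--Lieb inequality \cite[Theorem 4.1]{BL76} for the potential $|\xi|^2/2$ plus a convex penalty that tends to $+\infty$ off $D$.
\item \emph{Nets} \cite[Sections 4.2 and 4.4]{Ver18}.
There is a set $\mathcal V$ of at most $9^n$ unit vectors in $\R^n$ such that $\opn{x}\le2\max_{v\in\mathcal V}|v^\top xv|$ for all $x\in\cS$.
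\item \emph{Berry--Esseen theorem} \cite[Section XVI.5]{Fel71}.
If $Y_1,\ldots,Y_d$ are independent and centered with $\sum_k\E Y_k^2=1$, then the distribution function of $\sum_kY_k$ is uniformly within $C\sum_k\E|Y_k|^3$ of the standard Gaussian one.
\end{itemize}

\section{Proof of Main Results}
\label{sec:main}

Rescaling $\alpha$ changes neither model, so we assume $\norm{\alpha}_2=1$ from now on.
Set
\[
\delta=\norm{\alpha}_3^3,\qquad\eps=n^{3/2}\delta,\qquad\rho=30\sqrt n.
\]
The hypothesis of Theorem~\ref{thm:rgg} says that $\eps\to0$.
The bound \eqref{eq:main} is trivial for $\eps>10^{-6}$, so \emph{all the lemmas below assume $\eps\le10^{-6}$}.
Since $\norm{\alpha}_\infty\le\delta^{1/3}$ and $\norm{\alpha}_4^4\le\delta^{4/3}$, this assumption gives
\begin{equation}
\label{eq:small}
\rho\norm{\alpha}_\infty<\frac12,\qquad\norm{\alpha}_4^4\le\frac1{4N}.
\end{equation}

Let $W\sim W^*(n,\alpha)$. On the convex open set $U=\{x+i\theta:x,\theta\in\cS,\ \norm{\alpha}_\infty\opn{x}<\frac12\}$, define the holomorphic functions
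\[
\Phi(z)=\E\,e^{\la z,W\ra},\qquad F(z)=e^{-\la z,z\ra/2}\,\Phi(z).
\]
Finally, let $M,\Theta\sim M^*(n)$ be independent and put $Z=M+i\Theta$.
The theorems follow from the next three lemmas, which are proved in Section~\ref{sec:estimates}.

\begin{lemma}[Likelihood ratio]
\label{lem:lr}
$W$ has a continuous density $f$. For $x\in\cS$ with $\opn{x}\le\rho$, we have $f(x)/\varphi(x)=\E\,F(x+i\Theta)$.
\end{lemma}

\begin{lemma}[Inside the ball]
\label{lem:inside}
$\E\big[|F(Z)-1|\,;\ \opn{Z}\le\rho\big]\le2000\,\eps$.
\end{lemma}

\begin{lemma}[Outside the ball]
\label{lem:outside}
$\Prob(\opn{Z}>\rho)\le e^{-n}$ and $\E\big[|F(Z)|\,;\ \opn{M}\le\rho<\opn{Z}\big]\le2e^{-n}$.
\end{lemma}

\subsection{Detection Lower Bound for Wishart Matrices}

\begin{proof}[Proof of Theorem~\ref{thm:wishart}]
Suppose $\eps\le10^{-6}$. By Lemma~\ref{lem:lr} and $\opn{M}\le\opn{Z}$,
\begin{align*}
\TV(W^*(n,\alpha),M^*(n))
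&=\E\Big(1-\frac{f(M)}{\varphi(M)}\Big)_+
\le\Prob(\opn{M}>\rho)+\E\big[|F(Z)-1|\,;\ \opn{M}\le\rho\big]\\
&\le\Prob(\opn{Z}>\rho)+\E\big[|F(Z)-1|\,;\ \opn{Z}\le\rho\big]+\E\big[|F(Z)|\,;\ \opn{M}\le\rho<\opn{Z}\big].
\end{align*}
Lemmas~\ref{lem:inside} and~\ref{lem:outside} bound this by $2000\eps+3e^{-n}$, proving \eqref{eq:main}.

If $\eps\to0$ and $n\to\infty$, the second claim is immediate.
To allow bounded $n$ as well, note that the distance is nondecreasing in $n$, because one can pass to a principal submatrix.
So we may apply \eqref{eq:main} with $m=\max(n,\lceil\delta^{-1/3}\rceil)$ in place of $n$, and $\eps\to0$ implies $m\to\infty$ and $m^{3/2}\delta\to0$.
\end{proof}

\subsection{Detection Lower Bound for Graphs}

\begin{proof}[Proof of Theorem~\ref{thm:rgg}]
Threshold the off-diagonal entries of $W$ and of $M$ at $t_{p,\alpha}$.
This produces $G(n,p,\alpha)$ and $G(n,p')$ respectively, where $p'=\Prob(M_{12}\ge t_{p,\alpha})$.
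Thus $\TV(G(n,p,\alpha),G(n,p'))\to0$ by Theorem~\ref{thm:wishart}.
The Berry--Esseen theorem for $W_{12}=\sum_k\alpha_kg_{k,1}g_{k,2}$ gives $|p'-p|\le C\delta$.
By Pinsker's inequality and the bound of relative entropy by $\chi^2$-divergence on each edge,
\[
2\,\TV(G(n,p'),G(n,p))^2\le\KL(G(n,p'),G(n,p))\le\binom n2\frac{(p'-p)^2}{p(1-p)}\le\frac{C\eps^2}{p(1-p)}\to0.
\]
The triangle inequality finishes the proof.
\end{proof}

\section{Proof of Estimates for the Laplace Transform}
\label{sec:estimates}

Let $z=x+i\theta\in U$.
For a unit vector $v\in\C^n$ we have $\operatorname{Re}\,v^*(I-\alpha_kz)v=1-\alpha_kv^*xv\ge\frac12$.
Hence $I-\alpha_kz$ is invertible and
\begin{equation}
\label{eq:resolvent}
\opn{(I-\alpha_kz)^{-1}}\le2.
\end{equation}
In particular $\log\det(I-\alpha_kz)$ has a holomorphic branch on $U$ that vanishes at $0$.
With this branch,
\begin{equation}
\label{eq:laplace}
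\Phi(z)=\prod_{k=1}^d e^{-\alpha_k\tr(z)/2}\det(I-\alpha_kz)^{-1/2}.
\end{equation}
For real $z$ this is a Gaussian integral, and it extends to $U$ by analytic continuation.
As $\sum_k\alpha_k^2=1$, it follows that $F=e^R$, where
\[
R(z)=-\frac12\sum_{k=1}^d\Big(\log\det(I-\alpha_kz)+\alpha_k\tr z+\frac{\alpha_k^2}{2}\tr z^2\Big).
\]
The following lemma collects everything we need from this formula.
Here $\nabla R$ is the complex gradient with respect to $\la\cdot,\cdot\ra$.

\begin{lemma}
\label{lem:bounds}
For $z=x+i\theta\in U$,
\begin{gather}
\label{eq:gradient}
|\nabla R(z)|\le2\delta\opn{z}|z|,\qquad|R(z)|\le\delta\opn{z}|z|^2,\\
\label{eq:decay}
|\Phi(z)|\le\Phi(x)\Big(1+\frac{|\theta|^2}{8N}\Big)^{-N}.
\end{gather}
\end{lemma}

\begin{proof}
Differentiation gives
\[
\nabla R(z)=\sum_k\alpha_k\big((I-\alpha_kz)^{-1}-I-\alpha_kz\big)=\sum_k\alpha_k^3\,z^2(I-\alpha_kz)^{-1}.
\]
The first bound in \eqref{eq:gradient} now follows from \eqref{eq:resolvent}, and the second by integrating along the segment from $0$ to $z$.

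For \eqref{eq:decay}, let $A_k=I-\alpha_kx$, $B_k=A_k^{-1/2}\theta A_k^{-1/2}$, and $s=|\theta|^2/2$.
Since $\opn{A_k}\le\frac32$, we have $|B_k|\ge\frac23|\theta|$, and so $\tr B_k^2\ge s$.
Also $\det(I-\alpha_kz)=\det A_k\cdot\det(I-i\alpha_kB_k)$, with $B_k$ real symmetric.
Thus \eqref{eq:laplace} gives
\[
\frac{|\Phi(z)|}{\Phi(x)}=\prod_k\det(I+\alpha_k^2B_k^2)^{-1/4}\le\prod_k(1+\alpha_k^2s)^{-1/4}.
\]
By Jensen's inequality with weights $\alpha_k^2$, and then \eqref{eq:small},
\[
\sum_k\log(1+\alpha_k^2s)=\int_0^s\sum_k\frac{\alpha_k^2}{1+\alpha_k^2u}\,\de u\ge\int_0^s\frac{\de u}{1+\norm{\alpha}_4^4\,u}\ge4N\log\Big(1+\frac s{4N}\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lr}]
Let $\opn{x}\le\rho$.
The finite measure $e^{\la x,w\ra}\Prob(W\in\de w)$ has Fourier transform $\theta\mapsto\Phi(x+i\theta)$, which is integrable on $\R^N$ by \eqref{eq:decay}.
The case $x=0$ shows that $W$ has a continuous density $f$.
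For general $x$, Fourier inversion at the point $w=x$ gives
\[
e^{|x|^2}f(x)=(2\pi)^{-N}\int e^{-i\la x,\theta\ra}\Phi(x+i\theta)\,\de\theta.
\]
On the other hand, expanding $\la z,z\ra$ in the definition of $F$ gives
\begin{equation}
\label{eq:identity}
F(x+i\theta)\,\varphi(\theta)=\varphi(x)\,e^{-i\la x,\theta\ra}\Phi(x+i\theta).
\end{equation}
Integrating over $\theta$, we get $\E\,F(x+i\Theta)=(2\pi)^Ne^{|x|^2}\varphi(x)f(x)=f(x)/\varphi(x)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inside}]
The set $D=\{z\in\cS+i\cS:\opn{z}\le\rho\}$ is compact and convex, and it lies in $U$ by \eqref{eq:small}.
Write $\E_D$ for expectation conditioned on $Z\in D$.
Both $D$ and the law of $Z$ are invariant under multiplication by $e^{it}$.
So the mean value property of the holomorphic function $\zeta\mapsto F(\zeta Z)$ on the closed unit disc gives
\[
\E_DF(Z)=\E_D\,\frac1{2\pi}\int_0^{2\pi}F(e^{it}Z)\,\de t=F(0)=1.
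\]
Now view $Z$ as a standard Gaussian vector in $\R^{2N}$.
By the Cauchy--Riemann equations and \eqref{eq:gradient}, the real gradients of $\operatorname{Re}F$ and $\operatorname{Im}F$ satisfy, on $D$,
\[
|\nabla\operatorname{Re}F|^2+|\nabla\operatorname{Im}F|^2=2|\nabla R|^2|F|^2\le4n\delta^2\rho^4|F|^2=(1800\eps)^2|F|^2.
\]
Apply the Poincar\'e inequality to $\operatorname{Re}F$ and $\operatorname{Im}F$ and add.
The finite quantity $V=\E_D|F(Z)-1|^2$ then satisfies
\[
V\le(1800\eps)^2\,\E_D|F(Z)|^2=(1800\eps)^2(1+V).
\]
Hence $V\le(2000\eps)^2$, and Cauchy--Schwarz completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:outside}]
For a unit vector $v\in\R^n$ we have $v^\top Mv\sim\cN(0,2)$, so the net bound gives
$\E\,e^{\opn{M}^2/32}\le\sum_{v\in\mathcal V}\E\,e^{(v^\top Mv)^2/8}\le\sqrt2\cdot9^n$.
Since $\opn{Z}^2\le2\opn{M}^2+2\opn{\Theta}^2$, we get $\E\,e^{\opn{Z}^2/64}\le2\cdot81^n\le e^{6n}$.
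Therefore
\begin{equation}
\label{eq:optail}
\E\big[e^{\opn{Z}^2/128}\,;\ \opn{Z}>\rho\big]\le e^{6n-\rho^2/128}\le e^{-n},
\end{equation}
which implies the first claim.
For the second, we split the event $\{\opn{M}\le\rho<\opn{Z}\}$ according to the size of $|\Theta|$.

Where $|\Theta|\le100n$, we have $|Z|^2\le\frac n2\rho^2+10^4n^2\le11000n^2$.
So \eqref{eq:gradient} and $\opn{Z}>30\sqrt n$ give
\[
|R(Z)|\le11000\,\eps\sqrt n\,\opn{Z}\le\opn{Z}^2/128.
\]
By \eqref{eq:optail}, this part contributes at most $e^{-n}$.

For the remaining part, fix $x$ with $\opn{x}\le\rho$.
By \eqref{eq:gradient}, $R(x)\le\frac n2\delta\rho^3=13500\,\eps n\le n$, so $\varphi(x)\Phi(x)=(2\pi)^{-N/2}F(x)\le(2\pi)^{-N/2}e^n$.
The unit ball of $\R^N$ has volume $v_N\le(2\pi e/N)^{N/2}$, and $\int_{|\theta|>r}|\theta|^{-2N}\de\theta=v_Nr^{-N}$ by polar coordinates.
Using \eqref{eq:identity} and \eqref{eq:decay}, we obtain
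\[
\E\big[|F(x+i\Theta)|\,;\ |\Theta|>100n\big]
\le\frac{e^n}{(2\pi)^{N/2}}\int_{|\theta|>100n}\Big(\frac{8N}{|\theta|^2}\Big)^N\de\theta
\le e^n\Big(\frac{8\sqrt{eN}}{100n}\Big)^N
\le e^{n-2N}\le e^{-n}.
\]
Averaging over $x=M$ and adding the two parts proves the second claim.
\end{proof}

\end{document}
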